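\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Second order variational principles and martingale completeness]
{Second order smooth variational principles, the Omori--Yau principle and martingale completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the separable (possibly infinite-dimensional) Riemannian manifolds which satisfy a second order smooth variational principle with a one-sided bound on the Hessian. They are exactly the martingale complete manifolds, and exactly those on which Omori's maximum principle holds, in either its weak or its full form. Completeness and a lower curvature bound suffice in every dimension. In finite dimensions we also prove that the usual sufficient condition for the Omori--Yau principle is necessary.
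\end{abstract}

\maketitle

\section{Introduction and main results}

At a minimum of a smooth function the gradient vanishes and the Hessian is nonnegative. Many arguments in geometry and in PDEs rest on this remark, and they break down on a noncompact manifold, where a bounded function may have no minimum and even no critical point. Two remedies have been developed, largely independently of each other.

The first is to perturb the function. Ekeland's principle \cite{E1} creates a minimum by means of a small Lipschitz perturbation. Borwein and Preiss \cite{BP} and Deville, Godefroy and Zizler \cite{DGZ} showed that on suitable Banach spaces the perturbation can be smooth, and the first order version of their results holds on all complete separable Riemannian manifolds \cite{AFL, AFLR}. Azagra and Fry \cite{AF} obtained perturbations with small second derivative on complete manifolds with bounded curvature and positive injectivity and convexity radii. They did so by showing that these manifolds are {\em second order uniformly bumpable}: every ball of small radius $\delta$ supports a bump function of height one whose first two derivatives are $O(1/\delta)$ and $O(1/\delta^2)$, uniformly in the center. They asked whether all complete manifolds have this property.

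The second remedy is to keep the function and to look for a sequence along which the conditions for an extremum hold in the limit. This is the maximum principle of Omori \cite{O} for the Hessian, and of Yau \cite{Y} for the Laplacian. Pigola, Rigoli and Setti \cite{PRS1} discovered that the weak form of Yau's principle, in which the gradient is ignored, is equivalent to the non-explosion of Brownian motion. For the Hessian the natural probabilistic candidate is {\em martingale completeness} \cite[Chapter V]{Em}, which requires that martingales in $M$ converge whenever their quadratic variation is finite. Its relation to Omori's principle is discussed in \cite{PRS3} and \cite{MP}, but as far as we know neither property was known to imply the other.

We will prove that, for the Hessian, the two remedies work on the same manifolds, and that these are the martingale complete ones. Throughout, $M$ is a connected, separable, metrizable manifold without boundary, modelled on a Hilbert space of finite or infinite dimension. It carries a smooth Riemannian metric which induces the topology of each tangent space. Smooth means $C^\infty$, and completeness is not assumed. We write $d^2u$ for the Hessian of $u$, and
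$$
\lambda(u)(x)=\sup\{d^2u(x)(e,e): e\in TM_x,\ \|e\|=1\}.
$$
The inequality $d^2u\leq c$ means that $\lambda(u)\leq c$. Our main result is the following.

\begin{thm}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item Given $\varepsilon>0$ and a lower semicontinuous $f:M\to(-\infty,+\infty]$ with finite infimum, there is a smooth function $\varphi$ such that $f+\varphi$ attains a strong minimum and
$$
|\varphi|\leq\varepsilon,\qquad \|d\varphi\|\leq\varepsilon,\qquad d^2\varphi\leq\varepsilon\qquad\text{on } M.
$$
\item For every $u\in C^2(M)$ which is bounded above there are points $x_k$ with
$$
u(x_k)\to\sup u,\qquad \|du(x_k)\|\to0,\qquad \limsup_k\lambda(u)(x_k)\leq0.
$$
\item For every $u\in C^\infty(M)$ which is bounded above there are points $x_k$ with
$$
u(x_k)\to\sup u,\qquad \limsup_k\lambda(u)(x_k)\leq0.
$$
\item $M$ is martingale complete.
\end{enumerate}
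Each of them implies that $M$ is complete as a metric space.
\end{thm}

\noindent A minimum is {\em strong} if all minimizing sequences converge to the point where it is attained. Statement (2) is Omori's principle and (3) is its weak form. Their equivalence has no analogue for the Laplacian, as the punctured plane shows.

For these properties to hold, no upper curvature bound and no control of the injectivity or convexity radius is needed.

\begin{thm}\label{curvature}
Let $M$ be complete and $o\in M$. Assume that the sectional curvatures at each point $x$ are at least $-G(d(o,x))^2$, where $G:[0,\infty)\to[1,\infty)$ is smooth and nondecreasing, and $\int_0^\infty dr/G(r)=\infty$. Then $M$ satisfies the statements of Theorem \ref{main}.
\end{thm}

\noindent The integral condition is sharp. In finite dimensions, conditions of this kind are well known to imply (2), see \cite{PRS2, Bo}. The point here is that the dimension may be infinite.

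In finite dimensions the Omori--Yau principle is usually verified by exhibiting a suitable exhaustion function. The criterion of \cite[Theorem 1.9]{PRS2} was shown in \cite{BF} to amount to condition (b) below. It turns out that this condition is also necessary.

\begin{thm}\label{exhaustion}
Let $\dim M<\infty$, and let $\mathcal{L}u$ denote either $\Delta u$ or $\lambda(u)$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every $u\in C^2(M)$ which is bounded above there are points $x_k$ with $u(x_k)\to\sup u$, $\|du(x_k)\|\to0$ and $\limsup_k\mathcal{L}u(x_k)\leq0$.
\item[(b)] There is a smooth proper function $\psi:M\to[0,\infty)$ with $\|d\psi\|\leq1$ and $\mathcal{L}\psi\leq1$.
\end{enumerate}
\end{thm}

Unlike the principle in \cite{AF}, statement (1) bounds the Hessian on one side only. This is the side which yields the approximate inequality $d^2f\geq0$ at the minimum. The other bound cannot be added to Theorems \ref{main} and \ref{curvature}, because of the next example, which also answers the question of Azagra and Fry. We do not characterize the two-sided principle.

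\begin{prop}\label{example}
There are a complete surface $M\subset\R^3$ of positive curvature, a bounded smooth function $f$ on $M$, and $\varepsilon>0$, such that $f+\varphi$ has no critical point whenever $\varphi\in C^2(M)$ and $\|d^2\varphi\|_\infty\leq\varepsilon$. In particular $M$ is not second order uniformly bumpable.
\end{prop}

The closest earlier work is that of Mari and Pessoa \cite{MP}, in finite dimensions. They strengthened the principles of Omori and Yau by imposing them on semicontinuous functions, in the viscosity sense. They proved that the strengthened principles are equivalent to the existence of suitable exhaustions. For the Hessian they also proved that the weak and full viscosity principles coincide and imply martingale completeness. Apart from the passage to infinite dimensions, what we add is the converse of this last implication, and the fact that the classical principles, which concern smooth functions only, are as strong as the viscosity ones.

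Several of our tools come from other subjects. Martingale convergence is tied to perturbed minimization in the theory of the Radon--Nikodym property and of its analytic variant \cite{S, GLM}, and the envelope in Section 3 is of the kind used by Burkholder \cite{Bur}. We round off corners as Diederich and Forn{\ae}ss \cite{DF} do for $q$-convex functions, and the Perron argument in Section 4 is close to Bungart's \cite{Bun}. Local approximations are patched as in \cite{R, GW}. The mechanism behind Proposition \ref{example}, that conical points force gradients to vanish, appears in \cite{DN}.

Let us fix some more terminology; for infinite-dimensional Riemannian geometry we refer to \cite{L}. Geodesics always have unit speed. A function $w$ is {\em $c$-concave} if $t\mapsto w(\gamma(t))-ct^2/2$ is concave for every geodesic $\gamma$ in its domain. For $C^2$ functions this means that $d^2w\leq c$.

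A geodesic segment $\gamma:J\to M$, with $J$ compact, is {\em short} if it has a {\em flow box}. By this we mean a diffeomorphism $\Psi$ from $I\times B$ onto an open subset of $M$ such that $\Psi(t,0)=\gamma(t)$ on $J$ and all the curves $t\mapsto\Psi(t,y)$ are geodesics. Here $I\supset J$ is an open interval and $B$ is an open ball about $0$ in a Hilbert space. Every geodesic is short near each parameter $t_0$. Indeed, put $p=\gamma(t_0)$, extend $\gamma'(t_0)$ to a local unit vector field $V$, and apply the inverse function theorem to
$$
\Psi(t,y)=\exp\big((t-t_0)V(\exp_py)\big),\qquad y\perp\gamma'(t_0).
$$

We end the introduction with an application. The subjet $J^{2,-}f(x)$ consists of the pairs $(d\phi(x),d^2\phi(x))$, where $\phi$ is $C^2$ and $f-\phi$ has a local minimum at $x$.

\begin{cor}
If $M$ satisfies the weak Omori principle {\rm (3)} and $f$ is lower semicontinuous with finite infimum, then there are $x_k\in M$ and $(\zeta_k,B_k)\in J^{2,-}f(x_k)$ with $f(x_k)\to\inf f$, $\|\zeta_k\|\leq1/k$ and $B_k\geq-1/k$. Moreover, Omori's principle is preserved by finite Riemannian products, and it holds on the base of a Riemannian covering if and only if it holds on the total space.
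\end{cor}
\begin{proof}
For the first assertion apply (1) with $\varepsilon=1/k$ and take $\phi=-\varphi$. For the second use (4). The components of a martingale in a product are martingales with no larger quadratic variation. In a covering, martingales project and lift with the same quadratic variation, and a path converges if and only if its lift does.
\end{proof}

\section{Martingale complete manifolds}

In this section we show how a divergent martingale produces a smooth function which violates the weak Omori principle.

\begin{defn}
A continuous semimartingale $(X_t)_{t\geq0}$ in $M$ is a {\em martingale} if
$$
\varphi(X_t)-\varphi(X_0)-\frac12\int_0^td^2\varphi(dX,dX)
$$
is a local martingale for every smooth $\varphi$. Its {\em quadratic variation} is $A_t=\int_0^t\langle dX,dX\rangle$. We say that $M$ is {\em martingale complete} if every martingale converges in $M$ as $t\to\infty$, almost surely on the event $\{A_\infty<\infty\}$.
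\end{defn}

Filtrations satisfy the usual conditions. See \cite{Em}, and \cite{Me} for semimartingales in Hilbert space. We will mostly work with a discrete model.

\begin{defn}
Let $\xi_1,\xi_2,\dots$ be independent symmetric signs, and let $\mathcal{F}_n$ be generated by the first $n$ of them. A sequence $(X_n)_{n\geq0}$ is a {\em geodesic martingale} if there are short segments $\gamma_n:[-a_n,a_n]\to M$, depending only on $\xi_1,\dots,\xi_n$, such that
$$
X_n=\gamma_n(0),\qquad X_{n+1}=\gamma_n(\xi_{n+1}a_n).
$$
We allow $a_n=0$, and we put $A_n=\sum_{j<n}a_j^2$.
\end{defn}

Both kinds of martingales have the following property when $\E A_\infty<\infty$:
\begin{equation}\label{super}
\varphi \text{ smooth and bounded},\ d^2\varphi\leq2c\ \Longrightarrow\ \varphi(X)-cA\text{ is a supermartingale}.
\end{equation}
We add a fifth statement to those of Theorem \ref{main}:
\begin{enumerate}
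\item[(5)] {\em Every geodesic martingale with $\E A_\infty<\infty$ converges almost surely.}
\end{enumerate}
The goal of this section is the following.

\begin{prop}\label{key}
If {\rm (5)} fails, there is a smooth function $v:M\to[0,2]$ with $\sup v\geq1$ such that $\lambda(v)\geq v-\frac14$ wherever $v>\frac14$. In particular {\rm (3)} implies {\rm (5)}.
\end{prop}

We need three lemmas. The first says that a martingale can only diverge by leaving small neighborhoods for good.

\begin{lem}\label{local}
Each $p\in M$ has a neighborhood $W$ such that every martingale or geodesic martingale with $\E A_\infty<\infty$ converges almost surely on the event that it visits $W$ at arbitrarily large times.
\end{lem}
\begin{proof}
Take a chart $\chi$ with values in a Hilbert space $H$ and $\chi(p)=0$. If $D$ is a small closed ball about $0$, then $\chi^{-1}(D)$ is closed in $M$, and $d\chi$, $d^2\chi$ are bounded on it. Let $b$ be a smooth function of $\|\chi\|^2$, supported in $\chi^{-1}(D)$ and equal to $1$ on a neighborhood $W$ of $p$. The map $F=(b\chi,b):M\to H\times\R$ is bounded together with its first two covariant derivatives. Hence there is $C$ such that $d^2\|F-z\|^2\leq2C$ for all $z\in F(M)$.

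Fix $t$. By \eqref{super}, the process $\|F(X_s)-z\|^2-C(A_s-A_t)$, $s\geq t$, is a supermartingale. This remains true if $z$ is $\mathcal{F}_t$-measurable with countably many values, and so, by uniform approximation, if $z=F(X_t)$. Optional stopping gives
$$
\Prob\Big(\sup_{s\geq t}\|F(X_s)-F(X_t)\|>\delta\Big)\leq C\delta^{-2}\,\E(A_\infty-A_t),
$$
which tends to $0$ as $t\to\infty$. Thus $F(X_t)$ converges almost surely. If in addition $X$ visits $W$ at arbitrarily large times, then $b(X_t)\to1$, so $\chi(X_t)$ is eventually defined and converges in $D$.
\end{proof}

Fix a smooth function $\theta:\R\to\R$ with $\theta(s)=\max\{s,0\}$ for $|s|\geq1$ and $\theta''>0$ on $(-1,1)$. For $\delta>0$ put
$$
m_\delta(v,\phi)=v+\delta\,\theta\Big(\frac{\phi-v}{\delta}\Big).
$$
This function lies between $\max\{v,\phi\}$ and $\max\{v,\phi\}+\delta$, and it equals $\max\{v,\phi\}$ where $|\phi-v|\geq\delta$. Its differential is $(1-\theta')dv+\theta'd\phi$, and
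\begin{equation}\label{hessmax}
d^2m_\delta(v,\phi)=(1-\theta')\,d^2v+\theta'\,d^2\phi+\delta^{-1}\theta''\,d(\phi-v)\otimes d(\phi-v).
\end{equation}
Lower bounds for $\lambda$ are not preserved by convex combinations, but at a transversal corner the last term makes up for this.

\begin{lem}\label{corner}
Let $v,\phi$ be smooth near a set $Z$, with first and second derivatives bounded on $Z$, and assume that $\inf_Z\|d(\phi-v)\|>0$. Let $\eta>0$. If $\delta$ is small enough, then at each point of $Z$ the function $\tilde v=m_\delta(v,\phi)$ satisfies one of the following:
\begin{enumerate}
\item[(i)] its value, differential and Hessian are within $\eta$ of those of $v$;
\item[(ii)] its value, differential and Hessian are within $\eta$ of those of $\phi$;
\item[(iii)] $\lambda(\tilde v)\geq1/\eta$, and also $\Delta\tilde v\geq1/\eta$ if $\dim M<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
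There is $\sigma\in(0,\frac12)$ such that, for all $\delta<\eta$, (i) holds where $\theta'\leq\sigma$ and (ii) holds where $\theta'\geq1-\sigma$. At the remaining points $\theta''$ has a positive lower bound independent of $\delta$, so (iii) follows from \eqref{hessmax}.
\end{proof}

Call a continuous function $v:M\to[0,\infty)$ {\em admissible} if it is smooth except at finitely many {\em singular points}, $v$ and $dv$ are bounded, and $d^2v$ is bounded outside every neighborhood of the singular set. Writing $s^+=\max\{s,0\}$, we define the {\em defect} of $v$ as the supremum of $(v-\lambda(v)^+)^+$ over the nonsingular points. The next lemma provides two ways of raising an admissible function. One creates a singular peak, and the other covers the peaks which lie below a parabola.

\begin{lem}\label{raise}
Let $v$ be admissible, $U\subset M$ open and $\eta>0$. In each of the two situations below there is an admissible $\tilde v$ with the stated properties, such that $\tilde v=v$ outside $U$, $v\leq\tilde v\leq\max\{v,1\}+\eta$, and the defect of $\tilde v$ exceeds that of $v$ by at most $\eta$.
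\begin{enumerate}
\item[(A)] Let $p\in U$ and $v(p)<h\leq1$. Then $\tilde v(p)=h$, and every singular point $x\neq p$ of $\tilde v$ is a singular point of $v$ with $\tilde v(x)=v(x)$.
\item[(B)] Let $\gamma:[-a,a]\to U$ be short, $a>0$, and let $q<1$ be a function on $[-a,a]$ with $q''=2$ and $q(\pm a)<v(\gamma(\pm a))$. Then $\tilde v(\gamma(0))\geq q(0)$, and every singular point $x$ of $\tilde v$ is a singular point of $v$ with $\tilde v(x)=v(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
In both cases we will find a closed set $T\subset U$, a continuous function $\phi\leq1$ on $T$ and $c\in(0,1)$ with the following properties.
\begin{itemize}
\item $\phi<v-c$ on $\partial T$.
\item Except at $p$ in case (A), $\phi$ is smooth, $d\phi$ is bounded and $\lambda(\phi)\geq2$. Moreover $d^2\phi$ is bounded, in case (A) outside each neighborhood of $p$.
\item The closed set $Z=\{x\in T:|\phi-v|\leq c\}$ contains no singular point of $v$ or $\phi$, and $\inf_Z\|d(\phi-v)\|>0$.
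\end{itemize}
Granting this, put $\tilde v=m_\delta(v,\phi)$ on $T$ and $\tilde v=v$ elsewhere, with $\delta<c$ small. Near any point outside $Z$ this function coincides with $v$ or with $\phi$. On $Z$ we have $\tilde v\leq3$, and Lemma \ref{corner} gives the bound on the defect. The other assertions will be clear from the choice of $T$ and $\phi$.

(A) Let $\rho=d(p,\cdot)$ and $T=\{\rho\leq r\}$. For small $r$ this is a normal ball in $U$, the Hessian of $\rho^2$ is bounded on it, and it contains no singular point other than possibly $p$. Take
$$
\phi=h-k\rho+\rho^2,\qquad 0<c<h-v(p).
$$
Along radial geodesics $\phi''=2$, and $\|d\phi\|\geq k-2r$. So all three properties hold for large $k$.

(B) By Sard's theorem in one variable we may add a small positive constant to $q$ so that $q-v\circ\gamma$ does not vanish at singular points and has only simple zeros. Use a flow box of $\gamma$ as a system of coordinates $(t,y)$, and let
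$$
T=\{|t|\leq a,\ \|y\|\leq r\},\qquad g(t,y)=q(t)-v(t,y).
$$
As $c\downarrow0$, the open sets
$$
O_c=\{|g|>2c\}\cup\{\text{nonsingular points with }|\partial_tg|>c\}
$$
increase and cover the compact segment $\gamma$. So we can fix $c$, and then $r$, such that $T\subset O_c$ and $g<-c$ on the two faces $t=\pm a$ of $T$. By decreasing $r$ we also ensure that $T\subset U$ is closed in $M$, that all singular points in $T$ lie on $\gamma$, and that the metric, its inverse and the Christoffel symbols are bounded on $T$. Take
$$
\phi(t,y)=q(t)-k\|y\|^2 .
$$
The $t$-lines are geodesics, so $\lambda(\phi)\geq2$. For large $k$ we have $\phi<v-c$ on all of $\partial T$. Finally let $(t,y)\in Z$. If $k\|y\|^2\leq c$, then $|g|\leq2c$, so the point is nonsingular and $|\partial_t(\phi-v)|>c$. If $k\|y\|^2>c$, the point is off $\gamma$, hence nonsingular. The derivative of $\phi$ in the direction $y/\|y\|$ is then less than $-2\sqrt{kc}$, while $dv$ is bounded. Hence $\inf_Z\|d(\phi-v)\|>0$ for large $k$.
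\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $(X_n)$ be a geodesic martingale with $\E A_\infty<\infty$ which diverges on an event $N$ of positive probability. We first stop it in such a way that its segments form a locally finite family.

Cover $M$ by open balls $B_1,B_2,\dots$ whose doubles are as in Lemma \ref{local}. Since $a_n\to0$ almost surely, on $N$ each $B_k$ almost surely meets only finitely many of the segments $\gamma_n$. Choose $n_k$ with
$$
\Prob\big(N\cap\{\gamma_n\text{ meets }B_k\text{ for some }n\geq n_k\}\big)<2^{-k-1}\Prob(N).
$$
Let $\tau$ be the first $n$ such that $\gamma_n$ meets some $B_k$ with $n_k\leq n$. This is a stopping time, and $\Prob(\tau=\infty)>0$. Let $\Gamma_n$ be the union of the finitely many segments $\gamma_n(\omega)$ with $n<\tau(\omega)$. Then
\begin{equation}\label{escape}
\Gamma_n\cap B_k=\emptyset\qquad\text{for } n\geq n_k.
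\end{equation}

Next we assign heights to the points $X_n$ by setting
$$
H_n=\E\big[\mathbf{1}_{\{\tau=\infty\}}-A_\tau\,\big|\,\mathcal{F}_n\big]+A_{n\wedge\tau}.
$$
We have $H_n\leq1$, $H_n=0$ on $\{\tau\leq n\}$, and $H_n\to\mathbf{1}_{\{\tau=\infty\}}$ almost surely. On an atom of $\mathcal{F}_n$ where $n<\tau$, the two values $H_{n+1}^\pm$ of $H_{n+1}$ satisfy
\begin{equation}\label{heights}
H_n=\tfrac12(H_{n+1}^++H_{n+1}^-)-a_n^2 .
\end{equation}

We now construct admissible functions $0=v_0\leq v_1\leq\cdots$ such that
\begin{enumerate}
\item[(i)] $v_n(X_n)\geq H_n-2^{-n}$;
\item[(ii)] for each singular point $p$ of $v_n$ there is $\omega$ with $n<\tau(\omega)$, $p=X_n(\omega)$ and $v_n(p)=H_n(\omega)-2^{-n}$;
\item[(iii)] $v_{n+1}=v_n$ outside the open $2^{-n}$-neighborhood $U_n$ of $\Gamma_n$.
\end{enumerate}
Each step consists of finitely many applications of Lemma \ref{raise} with $U=U_n$. We choose the numbers $\eta$ so that their sum over the whole construction is at most $\frac14$.

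Clearly $v_0=0$ satisfies (i) and (ii). Given $v_n$, go through the atoms of $\mathcal{F}_{n+1}$. Whenever the current value at $X_{n+1}$ is less than $H_{n+1}-2^{-n-1}$, raise it to this height by (A). This can only happen if $n+1<\tau$. After these operations (i) holds for $n+1$.

Then go through the atoms of $\mathcal{F}_n$ on which $n<\tau$ and $a_n>0$. By \eqref{heights} there is $q$ with $q''=2$, $q(0)=H_n$ and $q(\pm a_n)=H_{n+1}^\pm$. Apply (B) to $\gamma_n$ and $q-\frac34 2^{-n}$. Let $v_{n+1}$ be the final result. Then
$$
v_{n+1}(X_n)>H_n-2^{-n}\qquad\text{on }\{n<\tau\}.
$$
This follows from (B) if $a_n>0$, and from \eqref{heights} and (i) if $a_n=0$. By (ii), the value at every singular point of $v_n$ has therefore changed. Lemma \ref{raise} now shows that every singular point of $v_{n+1}$ is a point at which (A) was applied during this step, and that it keeps the height of the last such application. This is (ii) for $n+1$.

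By \eqref{escape}, (ii) and (iii), every point of $M$ has a neighborhood on which, for large $n$, the functions $v_n$ are smooth and independent of $n$. So $v=\lim v_n$ is smooth, $0\leq v\leq\frac54$, and $v-\lambda(v)^+\leq\frac14$. Finally $\sup v\geq1$ by (i), because $H_n\to1$ with positive probability.
\end{proof}

\section{From martingales to the variational principle}

In this section we finish the proof of Theorem \ref{main}. Statement (5) will give us a perturbation which is only $c$-concave. To smooth it we need the following infinite-dimensional version of a theorem of Greene and Wu \cite{GW}.

\begin{prop}\label{smoothing}
Let $w:M\to\R$ be Lipschitz and $c$-concave, with $c\geq0$. Given $x_0\in M$ and $\eta>0$, there are $\sigma>0$ and a smooth function $\varphi$ with $d^2\varphi\leq c+\eta$, $\varphi(x_0)=w(x_0)$ and
$$
w+\sigma\min\{1,d(x_0,\cdot)^2\}\leq\varphi\leq w+\eta.
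$$
\end{prop}

We use the theorem of Deville, Fonf and H\'ajek \cite{DFH} that every equivalent norm on a separable Hilbert space can be approximated, uniformly on bounded sets, by norms which are analytic away from the origin. It has the following consequence.

\begin{fact}\label{convex}
A Lipschitz convex function $h$ on an open ball $B$ of a separable Hilbert space $H$ is a uniform limit of smooth convex functions.
\end{fact}
\noindent Indeed, $h=\sup_i(\langle z_i,\cdot\rangle+s_i)$ with bounded families $(z_i)$ and $(s_i)$. Consider the equivalent norm on $H\times\R$ given by
$$
N(x,t)=\max\Big\{\|x\|+|t|,\ \sup_i|\langle z_i,x\rangle+(s_i+C)t|\Big\}.
$$
If $C$ is large, then $N(x,1)=h(x)+C$ on $B$, and it suffices to approximate $N$.

\begin{proof}[Proof of Proposition \ref{smoothing}]
{\em Step 1: local approximation.} Fix $c<c_1<c_2<c'=c+\eta/2$ and $p\in M$. Work in normal coordinates on $B(p,2r)$, where the metric is Euclidean up to $O(r)$ and the Christoffel symbols are $O(r)$. Compare a line $x+te$, $\|e\|=1$, with the curve $\exp_x(te)$. Since $w$ is Lipschitz and $c$-concave,
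$$
\limsup_{t\to0}\frac{w(x+te)+w(x-te)-2w(x)}{t^2}\leq c+O(r).
$$
So for small $r$ the function $h(x)=c_1\|x\|^2/2-w(x)$ is convex, and its Lipschitz constant has a bound $L$ independent of $r$. By Fact \ref{convex} there are smooth convex $h_k\to h$ uniformly on the ball of radius $2r$. By convexity, $\|dh_k\|\leq L+1$ on the ball of radius $r$ for large $k$. Hence the functions $c_1\|x\|^2/2-h_k$ have Riemannian Hessian at most $c_1+O(r)$ there. Thus, for small $r$, the function $w$ is a uniform limit on $B(p,r)$ of smooth functions with Hessian at most $c'$.

Similarly, let $\ell$ be an affine function supporting $h$ at $0$. For small $r$ the function $\psi=c_2\|x\|^2/2-\ell$ satisfies
\begin{equation}\label{barrier}
\psi(p)=w(p),\qquad \psi\geq w+\sigma_0\,d(p,\cdot)^2,\qquad d^2\psi\leq c'
\end{equation}
on $B(p,2r)$, where $\sigma_0=(c_2-c_1)/2$.

{\em Step 2: patching.} By separability we can choose balls $U_1,U_2,\dots$ as in Step 1, and smooth functions $b_i,b_i':M\to[0,1]$, each with bounded first and second derivatives, with these properties: $b_i$ is supported in $U_i$, $b_i=1$ on the support of $b_i'$, and the interiors of the sets $\{b_i'=1\}$ cover $M$. Put $\beta_i=b_i\prod_{j<i}(1-b_j')$. The supports $S_i$ of the $\beta_i$ form a locally finite family. Moreover $\beta_i(x)=1$ for the first $i$ with $b_i(x)=1$.

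Let $\delta>0$. Choose $0<\delta_i<\delta/4$ with $4\delta_i\|d^2\beta_i\|_\infty\leq\eta/2$, and smooth $w_i$ on $U_i$ with $|w_i-w|<\delta_i$ and $d^2w_i\leq c'$. The functions $\varphi_i=w_i+2\delta_i-4\delta_i\beta_i$ satisfy $d^2\varphi_i\leq c+\eta$ and
\begin{equation}\label{richberg}
\varphi_i-\delta_i>w\ \text{ where }\beta_i=0,\qquad \varphi_i+\delta_i<w\ \text{ where }\beta_i=1.
\end{equation}
Let $\zeta_i$ be independent random variables with a smooth density supported in $[-1,1]$, and define
$$
\bar w(x)=3\delta+\E\min_{i:\,x\in S_i}\big(\varphi_i(x)+\delta_i\zeta_i\big).
$$
Then $w+2\delta\leq\bar w\leq w+3\delta$. By \eqref{richberg}, near a given point $x$ only the finitely many indices with $\beta_i(x)>0$ matter. So, near $x$, $\bar w$ is a smooth concave function of the corresponding $\varphi_i$, whose partial derivatives are nonnegative and add up to $1$. Hence $\bar w$ is smooth and $d^2\bar w\leq c+\eta$.

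{\em Step 3: contact at $x_0$.} Take $\psi$ and $r$ as in \eqref{barrier} for $p=x_0$, and take $\bar w$ as above with $5\delta<\min\{\eta,\sigma_0r^2\}$. Put
$$
\varphi=\bar w-\delta\,\theta\Big(\frac{\bar w-\psi}{\delta}\Big)=-m_\delta(-\bar w,-\psi)
$$
on $B(x_0,2r)$, and $\varphi=\bar w$ elsewhere. Then $\varphi=\bar w$ outside $B(x_0,r)$, so $\varphi$ is smooth. Also $\varphi=\psi$ near $x_0$, and $d^2\varphi\leq c+\eta$ by \eqref{hessmax}. Where $\bar w-\psi\geq\delta$ we have $\varphi=\psi$, and elsewhere $\varphi\geq\bar w-\delta\geq w+\delta$. Since $\varphi\leq\bar w$, the result holds with $\sigma=\min\{\sigma_0,\delta\}$.
\end{proof}

\begin{lem}\label{geodesic}
If {\rm (5)} holds, then all geodesics extend to $\R$. Consequently every $c$-concave function $w:M\to[0,b]$, with $c>0$, is $\sqrt{2bc}$-Lipschitz.
\end{lem}
\begin{proof}
Suppose that a geodesic $\gamma$, defined on a bounded interval $I=(s_0,s_1)$, cannot be continued beyond $s_1$. Then $\gamma(t)$ has no cluster point as $t\to s_1$, because geodesics starting near a given point exist for a uniform time. For $t\in I$ let $a(t)$ be half the supremum of the numbers $a$ such that $[t-a,t+a]\subset I$ and $\gamma$ is short on this interval. The function $a(\cdot)$ is locally bounded away from $0$. So the bounded martingale $t_{n+1}=t_n+\xi_{n+1}a(t_n)$, with $t_0\in I$, converges to an end point of $I$, and to $s_1$ with positive probability. Since $\E\sum a(t_n)^2\leq(s_1-s_0)^2$, the geodesic martingale $\gamma(t_n)$ contradicts (5).

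Now let $\gamma:\R\to M$ be a geodesic, and let $s$ be a one-sided derivative of $w\circ\gamma$ at $0$. Then $0\leq w(\gamma(t))\leq b+st+ct^2/2$ for all $t$, whence $s^2\leq2bc$. Thus $|w(y)-w(x)|\leq\sqrt{2bc}\,d(x,y)$ for $y$ in a small normal ball about $x$. Integrating along paths gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(5)\Rightarrow(1)$. We may assume that $\inf f=0$. Let $\eta=\varepsilon/4$ and $u=(\eta-f)^+$. This function is upper semicontinuous, takes values in $[0,\eta]$, and is not identically $0$. Define
$$
w(x)=\sup\E\big[u(X_n)-\eta A_n\big],
$$
where the supremum is over all $n\geq0$ and all geodesic martingales with $X_0=x$. Then $u\leq w\leq\eta$. Martingales can be concatenated, and prolonged by steps of length zero. Therefore
$$
w(\gamma(0))\geq\tfrac12\big(w(\gamma(a))+w(\gamma(-a))\big)-\eta a^2
$$
for every short segment $\gamma:[-a,a]\to M$. A bounded midpoint concave function is concave, and concavity is a local property. So $w$ is $2\eta$-concave, and it is Lipschitz by Lemma \ref{geodesic}.

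\begin{claim}
There is $x_0\in M$ with $w(x_0)=u(x_0)>0$.
\end{claim}
\noindent Choose a point $X_0$ and numbers $\delta_j>0$ with $\sum_{j\geq0}\delta_j<u(X_0)$. Put $n_0=0$. Once a geodesic martingale has been defined up to time $n_j$, continue it from each of its finitely many positions by an almost optimal one. We obtain $n_{j+1}>n_j$ with
\begin{equation}\label{greedy}
\E u(X_{n_{j+1}})-\eta\,\E(A_{n_{j+1}}-A_{n_j})\geq\E w(X_{n_j})-\delta_j\geq\E u(X_{n_j})-\delta_j .
\end{equation}
Summation shows that $\E A_\infty<\infty$ and $\inf_j\E u(X_{n_j})>0$. By (5), $X_n$ converges almost surely to some $X_\infty$. Since $u$ is upper semicontinuous, $w$ is continuous, and both are bounded, \eqref{greedy} gives
$$
\E u(X_\infty)\geq\limsup_j\E u(X_{n_j})\geq\E w(X_\infty).
$$
Hence $u(X_\infty)=w(X_\infty)$ almost surely, and $\E u(X_\infty)>0$. This proves the Claim.

\medskip

Now $f+w\geq f+u\geq\eta$, with equality at $x_0$. Let $\varphi$ be given by Proposition \ref{smoothing}. Then $f+\varphi$ has a strong minimum at $x_0$, $0\leq\varphi\leq2\eta$ and $d^2\varphi\leq3\eta$. Lemma \ref{geodesic} gives $\|d\varphi\|\leq\sqrt{12}\,\eta<\varepsilon$.

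\medskip

$(1)\Rightarrow(2)$. Apply (1) to $f=-u$. At the minimum point we have $u\geq\sup u-2\varepsilon$, $\|du\|\leq\varepsilon$ and $d^2u\leq\varepsilon$.

The implication $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(5)$ is Proposition \ref{key}. So (1), (2), (3) and (5) are equivalent.

\medskip

$(4)\Rightarrow(5)$. Let $\beta$ be a real Brownian motion, $T_0=0$, and
$$
T_{n+1}=\inf\{t>T_n:|\beta_t-\beta_{T_n}|=1\}.
$$
Realize the signs as $\xi_{n+1}=\beta_{T_{n+1}}-\beta_{T_n}$. Given a geodesic martingale with $\E A_\infty<\infty$, put $\widetilde X_t=\gamma_n(a_n(\beta_t-\beta_{T_n}))$ for $T_n\leq t\leq T_{n+1}$. By It\^o's formula in one variable, $\widetilde X$ is a martingale. Its total quadratic variation is $\sum a_n^2(T_{n+1}-T_n)$, which has expectation $\E A_\infty$. So $X_n=\widetilde X_{T_n}$ converges almost surely.

\medskip

$(1)\Rightarrow(4)$. Let $X$ be a martingale. By stopping it when $A$ reaches a given level, we may assume that $A_\infty$ is bounded. Let $C$ be the event that $X$ converges, and suppose that $\Prob(C)<1$. Take a right continuous version of
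$$
Y_t=\E[\mathbf{1}_C+A_\infty\,|\,\mathcal{F}_t]-A_t.
$$
Then $Y_t\geq0$ and $Y_t\to\mathbf{1}_C$ almost surely. Let $S\subset M\times[0,\infty)$ be the closure of the union, over rational $t$, of the supports of the laws of $(X_t,Y_t)$. The function
$$
f(x)=\inf\{y:(x,y)\in S\}
$$
is lower semicontinuous, and almost surely $f(X_t)\leq Y_t$ for all $t$. In particular $\inf f=0$.

Apply (1) with $\varepsilon=\frac18$. We get $\varphi$ such that $f+\varphi$ has a strong minimum $m\leq\frac18$ at a point $x_0$. Let $W$ be the neighborhood of $x_0$ given by Lemma \ref{local}, and choose $\kappa\in(0,\frac12)$ with $\{f+\varphi\leq m+\kappa\}\subset W$. By \eqref{super},
$$
Z_t=Y_t+\varphi(X_t)-m=(Y_t+A_t)+(\varphi(X_t)-A_t)-m
$$
is a supermartingale, and $Z_t\geq(f+\varphi)(X_t)-m\geq0$. Since $(x_0,f(x_0))\in S$, there is $t$ with $\Prob(Z_t<\kappa/2)>0$. The maximal inequality for nonnegative supermartingales shows that the event $\{Z_s\leq\kappa\text{ for all }s\geq t\}$ has positive probability. On this event $X_s\in W$ for $s\geq t$, so $X$ converges almost surely. But then $Y_s\to1$ and $\liminf Z_s\geq\frac34>\kappa$, a contradiction.

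\medskip

Finally, suppose that $(x_k)$ is a divergent Cauchy sequence, and put $f(x)=\lim_kd(x,x_k)>0$. If $\|d\varphi\|\leq\frac12$, then $\limsup_k(f+\varphi)(x_k)\leq\varphi(x)+f(x)/2$ for every $x$. So $f+\varphi$ has no minimum, and (1) fails.
\end{proof}

\section{The remaining proofs}

For Theorem \ref{curvature} we must bound the Hessian of the distance function, although minimizing geodesics need not exist. The following two lemmas get around this difficulty. We say that a smooth function $\phi$, defined near $x$, {\em touches $w$ from below at $x$} if $\phi\leq w$ near $x$ and $\phi(x)=w(x)$.

\begin{lem}\label{test}
Let $w$ be continuous on an open subset of $M$. If $d^2\phi(x)\leq c$ whenever $\phi$ touches $w$ from below at $x$, then $w$ is $c$-concave.
\end{lem}
\begin{proof}
Otherwise there are a short segment $\gamma:[-a,a]\to M$ and a quadratic polynomial $q$ with $q''>c$ such that $w\circ\gamma-q$ is smaller at $0$ than at both end points. In a flow box consider the function $w(t,y)-q(t)+k\|y\|^2$ on $T=\{|t|\leq a,\ \|y\|\leq r\}$. If we take $r$ small and then $k$ large, this function is bounded on $T$, and its value at the origin is less than its infimum on $\partial T$.

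By Stegall's principle \cite{S}, a bounded continuous function on a closed bounded convex subset of a Hilbert space attains its minimum after the addition of a suitable, arbitrarily small, linear functional. Here the minimum must be interior. So $w$ is touched from below by a function $\phi=q(t)-k\|y\|^2+\ell(t,y)$ with $\ell$ affine. But $d^2\phi(\partial_t,\partial_t)=q''>c$.
\end{proof}

\begin{lem}\label{distance}
Let $M$ be complete, let $z,x\in M$, and assume that the sectional curvature is at least $-\kappa^2$ on the closed unit ball about $x$, where $\kappa\geq1$. If $\phi$ touches $d(z,\cdot)^2$ from below at $x$, then
$$
d^2\phi(x)\leq4+3\kappa\,d(z,x).
$$
\end{lem}
\begin{proof}
Put $d_z=d(z,\cdot)$ and $r=d_z(x)$. If $r=0$, then $d^2\phi(x)\leq2$. So assume that $r>0$. Then $\sqrt\phi$ touches $d_z$ from below at $x$. We first show, following an idea of Ekeland \cite{E2}, that a minimizing geodesic joins $x$ to $z$.

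Let $\chi$ touch $d_z$ from below at a point $y\neq z$. Then $\|\nabla\chi(y)\|\leq1$. For small $\rho>0$ there are unit vectors $e_k$ with $d_z(\exp_y\rho e_k)\to d_z(y)-\rho$. By the triangle inequality $d_z(\exp_yte_k)\to d_z(y)-t$ for $0\leq t\leq\rho$. Hence
$$
t\limsup_k\langle\nabla\chi(y),e_k\rangle\leq-t+O(t^2).
$$
It follows that $e_k$ converges to $e=-\nabla\chi(y)$, and that $d_z(\exp_yte)=d_z(y)-t$ for $0\leq t\leq\rho$.

Applying this at $x$, we find a geodesic $\gamma$ with $\gamma(0)=x$ and $d_z(\gamma(t))=r-t$ on a maximal interval $[0,t_1]$, where $0<t_1\leq r$. Suppose that $t_1<r$. For $t_0<t_1$ close to $t_1$, the function $d_z(\gamma(t_0))-d(\gamma(t_0),\cdot)$ touches $d_z$ from below at $\gamma(t_1)$, and its gradient there is $-\gamma'(t_1)$. By the preceding paragraph the interval is not maximal. So $t_1=r$.

We now use the same test field as in \cite[Section 2]{AF}. Let $l=\min\{r,1/\kappa\}$, let $P$ be a parallel unit field along $\gamma$, and let $L(s)$ be the length of the curve
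$$
t\mapsto\exp_{\gamma(t)}\big(s(1-t/l)P(t)\big),\qquad 0\leq t\leq l.
$$
Then $\sqrt\phi(\exp_xsP(0))\leq L(s)+r-l$ for small $s$, with equality at $s=0$. The second variation formula gives
$$
d^2\sqrt\phi\,(P(0),P(0))\leq L''(0)\leq\frac1l+\frac{\kappa^2l}{3}\leq\frac1r+\frac{4\kappa}3 .
$$
Since $\|d\sqrt\phi(x)\|\leq1$, we get $d^2\phi(x)\leq2+2r(1/r+4\kappa/3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curvature}]
For $s>-1$ let
$$
\Phi(s)=\int_0^s\frac{dt}{7\sqrt{1+t}\;G(1+\sqrt{1+t})},
$$
and put $\psi=\Phi(d(o,\cdot)^2)$. The function $\Phi$ is increasing and concave, tends to $\infty$, and satisfies $\Phi'(r^2)(4+3rG(r+1))\leq1$. If $\phi$ touches $\psi$ from below at $x$, then $\Phi^{-1}\circ\phi$ touches $d(o,\cdot)^2$, and Lemma \ref{distance} gives $d^2\phi(x)\leq1$. By Lemma \ref{test}, $\psi$ is $1$-concave. In the same way, if $d(o,z)\leq R$, then $d(z,\cdot)^2$ is $C_R$-concave on $B(o,R)$, where $C_R=4+6RG(R+1)$.

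We verify (3). Let $u$ be smooth with $\sup u=0$, and let $\varepsilon>0$. Choose $x$ with $u(x)>-\varepsilon$, then $\eta\in(0,\varepsilon)$ with $\eta\psi(x)<\varepsilon$, and then $R$ with $\eta\Phi(R^2)>3\varepsilon$. Let $D$ be the closed ball of center $o$ and radius $R$; it contains $x$. Take $\delta_i>0$ with $(4R^2+C_R)\sum\delta_i<\varepsilon$.

The Borwein--Preiss principle in complete metric spaces \cite[Theorem 2.5.2]{BZ} provides points $z_i\in D$ such that
$$
-u+\eta\psi+\sum_i\delta_i\,d(z_i,\cdot)^2
$$
attains its minimum over $D$ at some point $y$. Comparison with $x$ gives $-u(y)+\eta\psi(y)<3\varepsilon$. Hence $u(y)>-3\varepsilon$ and $y\in B(o,R)$. On this ball the function added to $-u$ is $2\varepsilon$-concave. Taking symmetric second differences along the geodesics through $y$, we obtain $d^2u(y)\leq2\varepsilon$.
\end{proof}

To see that the integral condition is sharp, let $\int_0^\infty dr/G(r)<\infty$. By decreasing $G$ we may assume that it is constant near $0$. Consider the plane with the metric $dr^2+h(r)^2d\vartheta^2$, where $h''=G^2h$, $h(0)=0$ and $h'(0)=1$. Its curvature is $-G(r)^2$. The Riccati equation for $h'/h$ gives $h'(r)/h(r)\geq G(r-1)\tanh1$ for $r\geq1$. So $u=\int_0^rh/h'$ is bounded. Its Hessian equals $1$ in the angular direction, and (3) fails.

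\begin{proof}[Proof of Theorem \ref{exhaustion}]
If (b) holds, we obtain (a) by taking for $x_k$ a maximum point of $u-\psi/k$. Assume (a); we may suppose that $M$ is not compact. Let $\rho:M\to[0,\infty)$ be smooth and proper, and $K_n=\{\rho\leq n\}$. Fix $\varepsilon>0$ and put
\begin{gather*}
Q(v)=\max\{\|dv\|,\mathcal{L}v\}-\varepsilon v,\\
\mathcal{S}_n=\{v\in C^\infty(M):\ \sup v<1,\ Q(v)>0\text{ on }K_n\},\qquad w_n=\sup_{v\in\mathcal{S}_n}v .
\end{gather*}
Negative constants satisfy $Q>0$. Hence $0\leq w_n\leq1$, and $w_n=1$ outside $K_n$. The functions $w_n$ are lower semicontinuous and decrease to a function $w$.

Let $v_1,v_2\in\mathcal{S}_n$. By Sard's theorem $v_2-v_1$ has arbitrarily small regular values $s>0$. Apply Lemma \ref{corner} to $Z=K_n\cap\{|v_2-s-v_1|\leq c\}$ with $c$ small. It shows that $m_\delta(v_1,v_2-s)\in\mathcal{S}_n$ for small $\delta$. Thus finite maxima of members of $\mathcal{S}_n$ are uniform limits of members of $\mathcal{S}_n$.

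\begin{claim}
If $\phi$ touches $w_n$ from below at $x$, then $\|d\phi(x)\|\leq\varepsilon$ and $\mathcal{L}\phi(x)\leq\varepsilon$.
\end{claim}
\noindent If $w_n(x)=1$, then $\phi$ has a local maximum at $x$ and the Claim is clear. Let $w_n(x)<1$, and suppose that the Claim fails. Subtract $d(x,\cdot)^4$ from $\phi$. We can then find a small compact ball $B$ about $x$ and $s>0$ such that $\max\{\|d\phi\|,\mathcal{L}\phi\}>\varepsilon$ and $\phi+s<1$ on $B$, while $\phi+s<w_n$ on $\partial B$. By compactness and the preceding paragraph, some $v\in\mathcal{S}_n$ exceeds $\phi+s$ on $\partial B$. Let $s'\in(0,s)$ be a regular value of $v-\phi$, and replace $v$ on $B$ by $m_\delta(v,\phi+s')$. Since $Q(\phi+s')>0$ on $B$, Lemma \ref{corner} shows that for small $\delta$ the new function belongs to $\mathcal{S}_n$. It exceeds $w_n$ at $x$, which is absurd.

\medskip

By the mean value inequality for subdifferentials (see \cite{AFL}), the Claim implies that $w_n$ is $\varepsilon$-Lipschitz. If $\mathcal{L}=\lambda$, then $w_n$ is $\varepsilon$-concave by Lemma \ref{test}. If $\mathcal{L}=\Delta$, then $\Delta w_n\leq\varepsilon$ in the viscosity sense, and hence in the sense of distributions \cite{I}. By equicontinuity $w_n\to w$ locally uniformly. So on each compact set $w$ is a uniform limit of smooth functions which satisfy $Q>0$ there.

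\begin{claim}
$w\equiv0$.
\end{claim}
\noindent Let $\eta>0$. Take a smooth $\beta:\R\to[-1,1]$ which equals $1$ on $[-\frac13,\frac13]$ and $-1$ outside $(-\frac23,\frac23)$. For $j\geq0$ put
$$
v_j=\tilde v_j+\delta_j\,\beta(\rho-j),
$$
where $\tilde v_j$ is smooth and satisfies $|\tilde v_j-w|<\delta_j$ and $Q(\tilde v_j)>0$ on the compact set $\{|\rho-j|\leq1\}$. Since $Q(v)$ is a Lipschitz function of $(v,dv,d^2v)$, we can choose $\delta_j$ so small that $|v_j-w|<\eta$ and $Q(v_j)>-\eta$ on that set. We have
$$
v_j>w>v_{j+1}\ \text{ on }\{j\leq\rho\leq j+\tfrac13\},\qquad
v_j<w<v_{j+1}\ \text{ on }\{j+\tfrac23\leq\rho\leq j+1\}.
$$
By successively adding small constants, which preserve all these strict inequalities, we make $0$ a regular value of each $v_{j+1}-v_j$. Define $v=m_\delta(v_j,v_{j+1})$ on $\{j\leq\rho\leq j+1\}$, with a small $\delta$ depending on $j$. Then $v=v_j$ near $\{\rho=j\}$, so $v$ is smooth. Moreover $|v-w|<2\eta$, and $Q(v)>-2\eta$ on $M$ by Lemma \ref{corner}. Along the sequence given by (a) we have $Q(v)\to-\varepsilon\sup v$. Hence $\sup w\leq2\eta+2\eta/\varepsilon$, and the Claim follows.

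\medskip

For each $k\geq1$ take $\varepsilon=2^{-k}$, and let $\psi_k$ be one of the corresponding functions $w_n$ which is at most $2^{-k}$ on $K_k$. Each $\psi_k$ equals $1$ outside a compact set, so $\psi_0=\sum_k\psi_k$ is proper. It is $1$-Lipschitz, and it is $1$-concave or satisfies $\Delta\psi_0\leq1$, according to the case. By the approximation theorems of Greene and Wu \cite[Sections 2 and 3]{GW}, such a function is a uniform limit of smooth functions $\psi$ with $\|d\psi\|\leq2$ and $\mathcal{L}\psi\leq2$. Dividing one of these by $2$ and adding a constant, we obtain (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Choose points $p_1,p_2,\dots$ in $\R^2$, tending to infinity, such that every $x\in\R^2$ is within $e^{-|x|}$ of one of them. Put $s_j=4^{-j}e^{-|p_j|}$ and
$$
h(x)=\sum_{j\geq1}2^{-j}\Big(\sqrt{|x-p_j|^2+s_j^2}-|p_j|\Big).
$$
This function is smooth and $1$-Lipschitz, and its Hessian $D^2h$ is positive definite. Its graph $M$ is complete and positively curved. We identify $M$ with $\R^2$, which distorts lengths by a factor of at most $\sqrt2$.

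On the disc $D_j=\{|x-p_j|\leq s_j\}$ we have $\det D^2h\geq4^{-j-1}s_j^{-2}$. Also $\nabla h$ maps $\R^2$ injectively into the unit disc. So the total curvature of $D_j$,
$$
\alpha_j=\int_{D_j}\frac{\det D^2h}{(1+|\nabla h|^2)^{3/2}}\,dx,
$$
lies between $4^{-j-1}$ and $\pi$. Parallel translation around $\partial D_j$ is a rotation by $\alpha_j$. Therefore, if $\|d^2\varphi\|_\infty\leq\varepsilon$, at every point of $\partial D_j$ we have
$$
2\sin(\alpha_j/2)\,\|\nabla\varphi\|\leq\varepsilon\operatorname{length}(\partial D_j)\leq2\sqrt2\,\pi s_j\,\varepsilon .
$$
Since $\|\nabla\varphi\|$ is $\varepsilon$-Lipschitz, the choice of $p_j$ and $s_j$ yields $\|\nabla\varphi(x)\|\leq C\varepsilon e^{-|x|}$ for all $x$, with an absolute constant $C$. On the other hand, $f(x)=\arctan x_1$ satisfies $\|\nabla f(x)\|\geq2^{-1/2}(1+|x|^2)^{-1}$. So $f+\varphi$ has no critical point if $\varepsilon$ is small.

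It is proved in \cite[Section 3]{AF} that on a complete, second order uniformly bumpable manifold, $f+\varphi$ attains a minimum for some $\varphi\in C^2$ with $\|d^2\varphi\|_\infty<\varepsilon$. Hence $M$ is not such a manifold.
\end{proof}

\end{document}
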